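\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{{\rm comp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}

\title[Decentralized optimization without knowing the delays]{Decentralized Optimization at the Speed of the Diameter, Without Knowing the Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$ agents of a network each hold a smooth convex function and want to minimize the sum. Each link carries one vector at a time in each direction. An adversary chooses the duration of every communication and computation, subject to heterogeneous bounds $\tau$ that the agents do not know and that may be infinite on some links. Even when the delays are known, precision $\eps$ requires time $\Omega(D(\tau)\sqrt\kappa\ln(1/\eps))$, where $D(\tau)$ is the diameter of the network measured in time and $\kappa$ is the condition number.

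We give a deterministic gossip algorithm that reaches precision $\eps$ in time $O(D(\tau)\ln(n)\sqrt\kappa\ln(1/\eps))$ on every network. The spectral gap does not enter the bound. The algorithm uses no leader, identifiers or spanning tree, and no information on the delays or on $n$. It is a variant of ADMM in which each edge sets its weight in proportion to the largest flow it has carried. The guarantees extend to stragglers that move over time.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n\ge2$ agents that jointly solve
\begin{equation}\label{eq:pb}
\min_{x\in\R^d}\Big\{f(x)=\sum_{i=1}^n f_i(x)\Big\},
\end{equation}
where only agent $i$ has access to $f_i$. There is no coordinator, and the agents talk only to their neighbors in a graph. Some links and some agents, the \emph{stragglers}, are much slower than the others, and nobody knows in advance which ones. The basic special case is network averaging, where $f_i(x)=\frac12\|x-c_i\|^2$ and the solution is $\bar c=\frac1n\sum_ic_i$.

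\subsection{Decentralized setting with unknown delays}

The agents are the nodes of an undirected graph $G=(V,E)$, and they share a clock. Two neighbors communicate through \emph{exchanges}. They start an exchange together, it carries one vector in each direction, and it completes at both ends at the same instant. An edge supports one exchange at a time, and an agent computes one gradient at a time. Vector arithmetic is free. Section~\ref{sec:oneway} treats one-way messages.

\begin{hyp}[\textbf{Unknown heterogeneous delays}]\label{hyp:delays}
There exist $\tau_{ij}\in(0,\infty]$ and $\tau_i^\comp\in[0,\infty)$, unknown to the agents, such that every exchange on $(ij)$ lasts a positive time at most $\tau_{ij}$, and every gradient computation at $i$ lasts at most $\tau_i^\comp$. The durations are otherwise arbitrary and may depend on the whole execution.
\end{hyp}

Let $\dist$ be the shortest-path distance for the edge lengths $\tau_{ij}$, and let
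\[
D=D(\tau)=\max_{i\ne j}\big\{\tau_i^\comp+\dist(i,j)+\tau_j^\comp\big\}.
\]
We assume that $D$ is finite and choose the unit of time so that $D\ge1$.

Even, Hendrikx and Massouli\'e \cite{EHM} studied this model with known bounds $\tau$, and asked how far the effect of stragglers can be reduced. Building on \cite{Scaman}, they pointed to the lower bound
\begin{equation}\label{eq:lb}
\Omega\big(D(\tau)\sqrt\kappa\,\ln(1/\eps)\big),
\end{equation}
to which a slow edge contributes nothing if it can be bypassed. Their algorithm takes time of order
\begin{equation}\label{eq:ehm}
\max\big(\kappa/\lambda_2(\Delta_G(K)),\ \tau_{\max}\big)\ln(1/\eps),
\end{equation}
where $\Delta_G(K)$ is the Laplacian for edge weights $K_{ij}$ computed from the local delay bounds.

This leaves three gaps. The dependence on $\kappa$ is not accelerated. The inverse eigengap can exceed $D$ by a factor polynomial in $n$. Finally, the delay bounds must be known; removing this requirement is a question raised in \cite[Section 8.2]{EHM}.

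Each of the two direct ways of aiming for \eqref{eq:lb} meets an obstacle. Flooding all gradients finds the fast routes automatically, but it sends up to $n$ vectors over each edge. Summing along a shortest-path tree respects the capacities, but an edge that has been fast so far may stall at any moment, and the tree may have to be rebuilt as many times as there are edges. The question is therefore: \textbf{can a gossip algorithm with unit capacities approach \eqref{eq:lb} while knowing nothing about the delays?}

\subsection{Contributions}

\textbf{\emph{(i)}} In Section~\ref{sec:gossip} we introduce \emph{Self-Weighted Gossip}. Under Assumption~\ref{hyp:delays}, it solves network averaging in time $O(D\ln(n)\ln(1/\eps))$. All that an agent knows about the network is its own degree.

\textbf{\emph{(ii)}} The analysis rests on one inequality, proved in Section~\ref{sec:main}. Whatever the delays and whatever the agents do, the edges act on average as an exact penalty on the largest disagreement in the network, up to an error proportional to $D\ln n$.

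\textbf{\emph{(iii)}} In Section~\ref{sec:optim} we solve \eqref{eq:pb} in time
\[
O\big(D(\tau)\,\ln(n)\,\sqrt\kappa\,\ln(1/\eps)\big),
\]
using ordinary gradients. This is our main result. It closes the three gaps above, and it is within a factor $O(\ln n)$ of the lower bound on every network.

\textbf{\emph{(iv)}} In Section~\ref{sec:ext} we let the stragglers move. For averaging, a fast subgraph only has to persist for time $O(D\ln n)$, and this requirement is tight up to the logarithm. We also treat unacknowledged one-way messages.

\section{Related works}

\subsection{Decentralized optimization and spectral gaps}
Since randomized gossip \cite{Boyd}, rates have been expressed through the condition number $\chi$ of a gossip matrix. The worst-case number of rounds is of order $\sqrt{\chi\kappa}\ln(1/\eps)$ on fixed graphs \cite{Scaman,KSR} and $\chi\sqrt\kappa\ln(1/\eps)$ on time-varying graphs \cite{KGGR}. Accelerated methods with random activations \cite{Cont,Nabli} treat communications as instantaneous. Acceleration is also possible on slowly varying networks \cite{Dvinskikh}.

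The closest setting to ours is that of Metelev et al.\ \cite{Metelev}, where links fail but a connected skeleton survives. By abandoning links after their first failure, they obtain a constant contraction in $O(\sqrt\chi\ln\chi)$ rounds, given spectral bounds. Up to a factor $\ln n$, the diameter of the skeleton is at most of order $\sqrt\chi$, and it can be polynomially smaller.

\subsection{Asynchrony and unreliable links}
Delay-adaptive guarantees exist for SGD with a server \cite{Mishchenko}, and spectral ones for SGD on graphs \cite{EKM}. Wu et al.\ \cite{Wu} use delay-free step sizes, and their methods converge to a neighborhood of the solution. Tyurin and Richt\'arik \cite{TR} obtain optimal or nearly optimal times for stochastic problems by aggregating along spanning trees. Their bounds involve the delays along the chosen trees, so one has to know which trees are fast.

In the dynamic networks of \cite{KLO}, Jahja and Yu \cite{JY} compute sums in $O(D^3\log^2n)$ rounds when a backbone of diameter $D$ persists for $\Omega(D^2\log^2n)$ rounds. Corollary~\ref{cor:dyn} is linear in $D$ in both respects. The models differ, since they use short broadcast messages and need no prior bound on $n$ or $D$.

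Several of our ingredients have known origins. The edge update is that of consensus ADMM \cite{Shi}. Treating delays through an energy balance is the passivity approach of \cite{AS,Hatanaka}. Our weight rule is the ``distance over gradients'' step size of \cite{DoG}, applied to the multiplier of each edge. Reinforcing loaded edges also underlies Physarum dynamics \cite{BMV} and congestion balancing \cite{BPS}. The gradient steps are arranged as in sliding methods \cite{LOZ}. The new point is that this weight rule, combined with ADMM, gives Theorem~\ref{thm:main}.

\section{Self-Weighted Gossip for network averaging}\label{sec:gossip}

We write $\cB(z,r)$ for a closed ball and $\osc(z)=\max_{i,j}\|z_i-z_j\|$. We use the convention $0/\|0\|=0$. All constants hidden in $O(\cdot)$ are numerical, and all proofs hold in any Hilbert space.

\subsection{The edge protocol}

Time is divided into \emph{epochs}. We write $[0,T)$ for the current one. Each agent maintains an estimate $x_i(t)$. Each edge has three registers, stored at both of its ends: a flow $F_{ij}=-F_{ji}\in\R^d$, a midpoint $m_{ij}=m_{ji}\in\R^d$ and a weight $w_{ij}=w_{ji}\ge0$. They are updated by Algorithm~\ref{alg:edge}.

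\begin{algorithm}[ht]
\caption{Edge protocol on $(ij)$ during $[0,T)$, with parameters $P,R,\lambda>0$}\label{alg:edge}
\begin{enumerate}
\item Set $S_{ij}=0$. The registers are zero outside sessions. Let any exchange in progress finish. Then make a \emph{probe} exchange that swaps the degrees, and set
\[
w^0_{ij}=\frac{\lambda}{R\,(\deg i+\deg j)}.
\]
\item When the probe or a late exchange completes, after a duration $\theta$, set $p=2\theta$. If $p>P$, stay idle until $T$. Otherwise open a \emph{session of period $p$}, which cuts time into blocks $1,2,\dots$ of length $p$. During block $k$ the registers equal $(F_k,m_k,w_k)$. They are zero for $k=1,2$.
\item At the end of block $k$, if the session continues, start exchanging the averages $a_i,a_j$ of $x_i,x_j$ over that block.
\item If this exchange is complete at the end of block $k+1$, block $k$ is \emph{committed}:
\begin{equation}\label{eq:update}
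F_{k+2}=F_k+w_k(a_i-a_j),\quad m_{k+2}=\frac{a_i+a_j}2,\quad
w_{k+2}=\max\Big(w_k,\,w^0_{ij},\,\frac{\|F_{k+2}\|}{8R}\Big),
\end{equation}
and $pF_{k+2}$ is added to $S_{ij}$. Otherwise the exchange is \emph{late}: close the session and return to step 2.
\item Stop at time $T$.
\end{enumerate}
\end{algorithm}

The protocol is symmetric in $i$ and $j$, and $S_{ji}=-S_{ij}$. At the end of the epoch, agent $i$ forms
\[
\bar x_i=\frac1T\int_0^Tx_i(t)\dd t,\qquad \Phi_i=\frac1T\sum_{j\sim i}S_{ij}.
\]
The transfers $\Phi_i$ always satisfy $\sum_i\Phi_i=0$.

The estimates follow a local rule. Given a ball $X_i$ and a quadratic $q_{i,t}$ whose Hessian is a positive multiple of the identity,
\begin{equation}\label{eq:node}
x_i(t)=\operatorname*{argmin}_{x\in X_i}\Big\{q_{i,t}(x)+\sum_{j\sim i}\big(\ip{F_{ij}(t)}{x}+w_{ij}(t)\|x-m_{ij}(t)\|^2\big)\Big\}.
\end{equation}
This is an explicit linear combination followed by a projection. It is recomputed only when one of its terms changes. Define the forces
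\[
y_{ij}=F_{ij}+2w_{ij}(x_i-m_{ij}),\qquad y_i=\sum_{j\sim i}y_{ij}.
\]
The optimality condition of \eqref{eq:node} is
\begin{equation}\label{eq:opt}
\ip{\nabla q_{i,t}(x_i(t))+y_i(t)}{x_i(t)-v}\le0\qquad\text{for all }v\in X_i.
\end{equation}

\subsection{The algorithm}

The agents know a number $\nu_0\ge\frac2n\sum_i\|c_i\|$, for instance twice a bound on the data. They also know the target $\eps\in(0,1/2]$.

\begin{algorithm}[ht]
\caption{Self-Weighted Gossip, run with parameter $P$}\label{alg:avg}
\begin{enumerate}
\item Set $z_i=0$ and $\nu=\nu_0$, and let $c_i$ be the input of agent $i$.
\item Repeat $\lceil\log_2(1/\eps)\rceil$ times:
\begin{enumerate}
\item run an epoch of length $T=80000P$ with $R=6\nu$ and $\lambda=\nu$, using \eqref{eq:node} with $X_i=\cB(z_i,2\nu)$ and $q_{i,t}(x)=\frac12\|x-c_i\|^2$;
\item set $z_i\leftarrow\bar x_i$, \ $c_i\leftarrow c_i-\Phi_i$, \ $\nu\leftarrow\nu/2$.
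\end{enumerate}
\item Return $z_i$.
\end{enumerate}
\end{algorithm}

The parameter $P$ is a guess for $D\ln(6n)$. The agents perform runs with $P=1,2,4,\dots$, each starting from the original inputs. Their output at any time is the result of the last completed run.

\subsection{Convergence guarantees}

\begin{thm}[\textbf{Network averaging}]\label{thm:avg}
Under Assumption~\ref{hyp:delays}, every run with $P\ge D\ln(6n)$ returns vectors such that $\max_i\|z_i-\bar c\|\le\eps\nu_0$. Consequently the outputs have this accuracy at all times after $O(D\ln(n)\ln(1/\eps))$.
\end{thm}

Here is why the diameter appears. Suppose that two agents keep disagreeing by an amount of order $R$. Along a shortest path between them, some edges then see a persistent difference $a_i-a_j$, and by \eqref{eq:update} their flows and weights grow geometrically. An edge needs $O(\ln n)$ doublings before it can carry the flow of the whole network, and these doublings take a total time $O(D\ln n)$ along the path.

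The danger is that large weights also give inertia to the endpoints of an edge, and that the adversary may stall an edge once it has grown. The proof shows that an edge grows only by removing enough energy from the system to pay for both effects.

\subsection{Proof of Theorem~\ref{thm:avg}}

The proof uses Theorem~\ref{thm:main} of the next section. The mean of the $c_i$ is preserved, because $\sum_i\Phi_i=0$. We show that
\begin{equation}\label{eq:invavg}
\max_i\|z_i-\bar c\|\le\nu,\qquad\frac1n\sum_i\|c_i-\bar c\|\le\nu
\end{equation}
holds between epochs. It holds initially by the choice of $\nu_0$.

Assume \eqref{eq:invavg} at the start of an epoch, and translate so that $\bar c=0$. All balls $X_i$ lie in $\cB(0,3\nu)$, which has diameter $R$. Let $c_i'=c_i-\Phi_i$ and $v_i=\frac\nu4c_i'/\|c_i'\|\in X_i$. Write $q_i=q_{i,t}$. By \eqref{eq:opt} and convexity,
\[
\frac1T\int_0^T\ip{y_i}{x_i-v_i}\dd t\le q_i(v_i)-q_i(\bar x_i).
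\]
In Theorem~\ref{thm:main} we have $400\lambda RP/T\le\nu^2/32$. Inserting the last display there and expanding $q_i$ gives
\[
\frac1n\sum_i\Big(\frac12\|\bar x_i\|^2+\ip{c_i'}{v_i}\Big)+2\nu\osc(\bar x)
\le\frac1n\sum_i\Big(\frac12\|v_i\|^2+\ip{c_i}{\bar x_i}\Big)+\frac{\nu^2}{32}.
\]
Since $\sum_ic_i=0$, we have $\frac1n\sum_i\ip{c_i}{\bar x_i}=\frac1n\sum_i\ip{c_i}{\bar x_i-\bar x_1}\le\nu\osc(\bar x)$. Therefore
\[
\frac1{2n}\sum_i\|\bar x_i\|^2+\frac\nu{4n}\sum_i\|c_i'\|+\nu\osc(\bar x)\le\frac{\nu^2}{16}.
\]
It follows that $\frac1n\sum_i\|c_i'\|\le\nu/4$ and $\max_i\|\bar x_i\|\le\nu/\sqrt8+\nu/16\le\nu/2$. This is \eqref{eq:invavg} for $\nu/2$, and the first claim follows.

The first guess with $P\ge D\ln(6n)$ is less than $2D\ln(6n)$. The earlier runs together take less time than this one, which gives the second claim.\qed

\section{The edge protocol as an exact penalty}\label{sec:main}

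\subsection{Statement}

In this section the trajectories $x_i(t)$ are arbitrary. They need not follow \eqref{eq:node}. The result is deterministic, so the delays and the vectors $v_i$ may depend on the entire execution.

\begin{thm}[\textbf{Exact penalty inequality}]\label{thm:main}
Run Algorithm~\ref{alg:edge} on all edges during $[0,T)$. Suppose that within this interval no exchange on an edge $(ij)$ stays in progress for longer than $\tau_{ij}$, and that $P\ge D(\tau)\ln(6n)$. Let the measurable trajectories $x_i(t)$ and the vectors $v_i$ all lie in a closed convex set $\cC$ of diameter at most $R$. Then
\begin{equation}\label{eq:main}
\frac1n\sum_i\Big(\frac1T\int_0^T\ip{y_i}{x_i-v_i}\dd t+\ip{\Phi_i}{v_i}\Big)
\ \ge\ 2\lambda\osc(\bar x)-400\,\lambda R\,\frac PT.
\end{equation}
\end{thm}

\subsection{Analysis}

Call the blocks $k\ge3$ of a session \emph{active}. The update \eqref{eq:update} links block $k$ only to block $k+2$. The active blocks of a session therefore form two separate sequences, the odd and the even ones, which we call \emph{channels}. Only the last two blocks of a session can be uncommitted, so a channel has at most one uncommitted block.

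Fix a channel of an edge $(ij)$, with period $p$, and write $w^0=w^0_{ij}$. Renumber its committed blocks $l=1,\dots,K$, where $K\ge0$. Let $\delta_l=a_{i,l}-a_{j,l}$ be the difference of the averages over block $l$. The registers satisfy $F_1=0$, $w_1=w^0$, $m_1\in\cC$, and
\[
F_{l+1}=F_l+w_l\delta_l,\qquad m_{l+1}=\frac{a_{i,l}+a_{j,l}}2,\qquad w_{l+1}=\max\Big(w_l,\frac{\|F_{l+1}\|}{8R}\Big).
\]
In particular $\|F_l\|\le8Rw_l$, $\|\delta_l\|\le R$ and $m_l\in\cC$. Let $W=w_{K+1}$ be the final weight, and define
\[
\cE=\int_{\rm channel}\big(\ip{y_{ij}}{x_i-v_i}+\ip{y_{ji}}{x_j-v_j}\big)\dd t+p\sum_{l=1}^K\ip{F_{l+1}}{v_i-v_j},
\]
where the integral runs over all blocks of the channel. Outside active blocks the forces vanish, and blocks $1$ and $2$ of a session add nothing to $S_{ij}$. Hence $nT$ times the left side of \eqref{eq:main} is the sum of $\cE$ over all channels of all edges.

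\begin{lemma}\label{lem:channel}
Every channel satisfies
\begin{align}
\cE&\ge pR^2\,(10W-32w^0),\label{eq:energy}\\
\Big\|\sum_{l=1}^K\delta_l\Big\|&\le8R+9R\ln(W/w^0).\label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
On a committed block $l$, the integrand of $\cE$ is a convex function of $(x_i,x_j)$. By Jensen's inequality, its mean is at least its value at $(a_{i,l},a_{j,l})$. At that point the two forces are
\[
y_{ij}=F_{l+1}+2w_l(m_{l+1}-m_l),\qquad y_{ji}=-F_{l+1}+2w_l(m_{l+1}-m_l).
\]
Let $\bar v=(v_i+v_j)/2$. Including its term in the second sum, block $l$ contributes to $\cE/p$ at least
\begin{equation}\label{eq:block}
\ip{F_{l+1}}{\delta_l}+4w_l\ip{m_{l+1}-m_l}{m_{l+1}-\bar v}.
\end{equation}

Consider the first term. We claim that
\[
\ip{F_{l+1}}{\delta_l}\ge\frac{\|F_{l+1}\|^2-\|F_l\|^2}{2w_l}
\ge\frac{\|F_{l+1}\|^2}{2w_{l+1}}-\frac{\|F_l\|^2}{2w_l}+32R^2(w_{l+1}-w_l).
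\]
The first inequality follows from $\delta_l=(F_{l+1}-F_l)/w_l$. The second is an equality if $w_{l+1}=w_l$. Otherwise $\|F_{l+1}\|=8Rw_{l+1}$, and
\[
\frac{\|F_{l+1}\|^2}2\Big(\frac1{w_l}-\frac1{w_{l+1}}\Big)=32R^2\,\frac{w_{l+1}}{w_l}\,(w_{l+1}-w_l)\ge32R^2(w_{l+1}-w_l).
\]
Since $F_1=0$, the first terms of \eqref{eq:block} add up to at least $32R^2(W-w^0)$.

For the second term, let $e_l=\|m_l-\bar v\|^2\in[0,R^2]$. This term is at least $2w_l(e_{l+1}-e_l)$. The weights are nondecreasing, so for $K\ge1$ summation by parts gives
\[
\sum_{l=1}^Kw_l(e_{l+1}-e_l)=w_Ke_{K+1}-w_1e_1-\sum_{l=2}^K(w_l-w_{l-1})e_l\ge-WR^2.
\]
The second terms thus add up to at least $-2WR^2$.

On the uncommitted block, if there is one, each force has norm at most $8RW+2WR$. Each endpoint therefore contributes at least $-10pR^2W$ to $\cE$. Adding the three estimates gives \eqref{eq:energy}.

For \eqref{eq:drift}, set $u_l=F_l/w_l$ and $\omega_l=w_{l+1}/w_l$. Then $\|u_l\|\le8R$. Also $1\le\omega_l\le9/8$, because $\|F_{l+1}\|\le9Rw_l$. The identity $u_l+\delta_l=\omega_lu_{l+1}$ gives
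\[
\sum_{l=1}^K\delta_l=u_{K+1}+\sum_{l=1}^K(\omega_l-1)u_{l+1}.
\]
Finally $\omega_l-1\le\omega_l\ln\omega_l\le\frac98\ln\omega_l$, and $\sum_l\ln\omega_l=\ln(W/w^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the cost of all edges, then extract the penalty from a single path.

\emph{Step 1: all edges.} A late exchange lasts longer than the current period. Successive periods on an edge therefore more than double, and they add up to at most $2P$. Each session has at most two channels. Moreover
\[
\sum_{(ij)\in E}\frac1{\deg i+\deg j}\le\frac14\sum_{(ij)\in E}\Big(\frac1{\deg i}+\frac1{\deg j}\Big)=\frac n4.
\]
Summing \eqref{eq:energy}, and keeping only $W$ out of $10W$, we get
\begin{equation}\label{eq:step1}
\sum_{\rm channels}\cE\ \ge\sum_{\rm channels}pR^2W-32\,n\lambda RP.
\end{equation}

\emph{Step 2: a fast edge.} Let $\Lambda=2n\lambda$. For every channel, $9\Lambda/(Rw^0)\le36n^2$. Using $\ln s\le s$,
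\[
9\Lambda R\ln\frac W{w^0}=9\Lambda R\Big(\ln\frac{RW}{9\Lambda}+\ln\frac{9\Lambda}{Rw^0}\Big)\le R^2W+18\Lambda R\ln(6n).
\]
Together with \eqref{eq:drift}, this gives
\begin{equation}\label{eq:step2}
pR^2W\ge\Lambda\Big\|p\sum_l\delta_l\Big\|-\Lambda Rp\,\big(8+18\ln(6n)\big).
\end{equation}

Now let $(ij)$ be an edge with $\tau_{ij}\le D$. Its periods are at most $2\tau_{ij}\le P$, so it never stays idle in step 2 of the protocol. The periods of its sessions add up to at most $4\tau_{ij}$, and those of its channels to at most $8\tau_{ij}$. The time not covered by committed active blocks consists of:
\begin{itemize}
\item the initial wait, which lasts at most $\tau_{ij}$;
\item the probe and the late exchanges, whose lengths at least double each time and so total at most $2\tau_{ij}$;
\item at most four blocks per session, which total at most $16\tau_{ij}$.
\end{itemize}
Since $\|x_i-x_j\|\le R$ at all times,
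\[
T\|\bar x_i-\bar x_j\|\le\sum_{\text{channels of }(ij)}\Big\|p\sum_l\delta_l\Big\|+19\,\tau_{ij}R.
\]
Sum \eqref{eq:step2} over these channels. As $83+144\ln(6n)\le178\ln(6n)$ for $n\ge2$, we obtain
\begin{equation}\label{eq:edge}
\sum_{\text{channels of }(ij)}pR^2W\ \ge\ \Lambda T\|\bar x_i-\bar x_j\|-178\,\Lambda R\,\tau_{ij}\ln(6n).
\end{equation}

\emph{Step 3: one path.} Choose two agents that attain $\osc(\bar x)$ and a shortest path between them. Its length is at most $D$. In \eqref{eq:step1}, apply \eqref{eq:edge} to the edges of this path and discard the nonnegative terms of the other edges. The triangle inequality gives
\[
\sum_{\rm channels}\cE\ \ge\ 2n\lambda T\osc(\bar x)-356\,n\lambda RD\ln(6n)-32\,n\lambda RP.
\]
Use $D\ln(6n)\le P$ and divide by $nT$.
\end{proof}

\section{Extension to decentralized optimization}\label{sec:optim}

\subsection{The algorithm}

\begin{hyp}[\textbf{Regularity}]\label{hyp:reg}
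Each $f_i$ is convex and $L_i$-smooth, with $L_i>0$ and $\frac1n\sum_iL_i\le L$. The function $f/n$ is $\sigma$-strongly convex. We set $\kappa=L/\sigma$.
\end{hyp}

This includes the case of \cite{EHM}, where every $f_i$ is $L$-smooth and $\sigma$-strongly convex. Let $x^\star$ be the minimizer of $f$. Agent $i$ knows $L_i$, $L$, $\sigma$, the target $\eps\in(0,1/2]$, and a common number
\begin{equation}\label{eq:nu0}
\nu_0\ge\max\Big(\|x^\star\|,\ \frac1{nL}\sum_i\|\nabla f_i(x^\star)\|\Big).
\end{equation}
Any upper bound on $2\max_i\|\nabla f_i(0)\|/\sigma$ will do. Overestimating $\nu_0$ only affects the logarithm in the running time.

The edge protocol is unchanged. Each agent replaces the quadratic of Algorithm~\ref{alg:avg} by a linearization of $f_i$, refreshed every $P$ units of time. It runs two interleaved accelerated sequences, so that the gradient for one is computed while the other is in use. Set
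\[
A=\sqrt\kappa,\qquad N=\lceil18000\sqrt\kappa\rceil,\qquad A_k=A+\lceil k/2\rceil\quad(k\ge-1).
\]

\begin{algorithm}[ht]
\caption{Self-Weighted Optimization, run with parameter $P$, at agent $i$}\label{alg:opt}
\begin{enumerate}
\item Set $z_i=s_i=0$ and $\nu=\nu_0$.
\item Repeat $\lceil\log_4(3/\eps)\rceil$ times:
\begin{enumerate}
\item Set $u_{-1}=u_0=\zeta_{-1}=\zeta_0=z_i$. Take a preparatory slot $0$ of length $P$. Then run an epoch made of slots $1,\dots,2N$ of length $P$, with
\[
T=2NP,\qquad R=11\sqrt\kappa\,\nu,\qquad\lambda=L\nu,\qquad X_i=\cB(z_i,3\sqrt\kappa\,\nu).
\]
\item During slot $k-1$, compute $g_k=\nabla f_i(\xi_k)$, where $\xi_k=(A_{k-2}\zeta_{k-2}+u_{k-2})/A_k$. If it is not ready when that slot ends, use $g_k=0$.
\item During slot $k$, use \eqref{eq:node} with $q_{i,t}(x)=\ip{g_k+s_i}x+\frac{L_i}{2A}\|x-u_{k-2}\|^2$.
\item Let $u_k$ be the average of $x_i$ over slot $k$, and set $\zeta_k=(A_{k-2}\zeta_{k-2}+u_k)/A_k$.
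\item After the epoch, set $z_i\leftarrow\frac12(\zeta_{2N-1}+\zeta_{2N})$, \ $s_i\leftarrow s_i+\Phi_i$, \ $\nu\leftarrow\nu/2$.
\end{enumerate}
\item Return $z_i$.
\end{enumerate}
\end{algorithm}

As before, the agents perform runs with $P=1,2,4,\dots$ and output the result of the last completed run. Agent $i$ stores $O(\deg i)$ vectors.

\subsection{Convergence guarantees}

\begin{thm}[\textbf{Decentralized optimization}]\label{thm:opt}
Under Assumptions~\ref{hyp:delays} and~\ref{hyp:reg}, every run with $P\ge D\ln(6n)$ returns vectors such that
\begin{equation}\label{eq:goal}
\frac1n\big(f(z_i)-f(x^\star)\big)\le\eps L\nu_0^2\qquad\text{for all }i.
\end{equation}
Consequently the outputs satisfy \eqref{eq:goal} at all times after
\[
O\big(D(\tau)\,\ln(n)\,\sqrt\kappa\,\ln(1/\eps)\big).
\]
\end{thm}

For comparison, here is a precise form of \eqref{eq:lb}. The argument is that of \cite{Scaman}, adapted to delays as indicated in \cite{EHM}, and the Appendix gives it for completeness. In a \emph{black-box procedure}, each agent starts from $0$. It may only query, send and output linear combinations of the gradients it has computed and the vectors it has received. Algorithm~\ref{alg:opt} is such a procedure.

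\begin{prop}\label{prop:lb}
For every network, all bounds $\tau$ and every $\kappa\ge4$, there exist functions on $\ell_2$ satisfying Assumption~\ref{hyp:reg} and a number $\nu_0$ satisfying \eqref{eq:nu0} with the following property. If all durations equal their bounds, every black-box procedure needs time at least $\frac1{16}D\sqrt\kappa\ln\frac1{648\kappa\eps}$ to reach \eqref{eq:goal}. This holds even with known delays and unlimited capacities.
\end{prop}

Thus, for $\eps\le(648\kappa)^{-2}$, Theorem~\ref{thm:opt} is optimal up to a factor $O(\ln n)$ on every network. That factor pays simultaneously for unknown and adversarial delays, unit capacities, and the absence of a leader. The optimality statement concerns the class of Assumption~\ref{hyp:reg}. We do not claim it on every graph for the narrower class of \cite{EHM}.

The table compares the time per unit of $\ln(1/\eps)$ on two networks with unit delays.
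\begin{center}
\begin{tabular}{lcc}
 & bound \eqref{eq:ehm}, known delays & Theorem~\ref{thm:opt}, unknown delays\\\hline
path & $\Omega(n^2\kappa)$ & $O(n\sqrt\kappa\ln n)$\\
two equal cliques joined by an edge & $\Omega(n\kappa)$ & $O(\sqrt\kappa\ln n)$
\end{tabular}
\end{center}

\subsection{Proof of Theorem~\ref{thm:opt}}

Let $P\ge D\ln(6n)$. Then $P\ge2\tau_i^\comp$, so every gradient is ready on time, even if a computation from an earlier run has to finish first. Define
\[
h_i(x)=f_i(x)-f_i(x^\star)-\ip{\nabla f_i(x^\star)}{x-x^\star}\ge0,\qquad r_i=\nabla f_i(x^\star)+s_i.
\]
We have $\sum_ih_i=f-f(x^\star)$ and $\sum_ir_i=0$. We show that between epochs
\begin{equation}\label{eq:inv}
\frac1n\sum_ih_i(z_i)\le L\nu^2,\qquad\osc(z)\le\nu,\qquad\frac1n\sum_i\|r_i\|\le L\nu.
\end{equation}
This holds initially by \eqref{eq:nu0}.

\emph{Step 1: consequences of \eqref{eq:inv}.} The function $h_i$ is $L_i$-smooth and nonnegative, so $\|\nabla h_i\|^2\le2L_ih_i$. It follows that $h_i(x)\le2h_i(z_i)+L_i\|x-z_i\|^2$ for all $x$. Hence, for every agent $j$,
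\begin{equation}\label{eq:cons}
\frac\sigma2\|z_j-x^\star\|^2\le\frac1n\big(f(z_j)-f(x^\star)\big)\le3L\nu^2.
\end{equation}
Thus $\|z_j-x^\star\|\le\sqrt{6\kappa}\,\nu$. Every $X_i$ then contains $\cB(x^\star,\nu/2)$ and lies in $\cB(x^\star,R/2)$, so Theorem~\ref{thm:main} applies.

\emph{Step 2: one agent.} Fix $i$ and $v\in X_i$. We have $\zeta_k-\xi_k=(u_k-u_{k-2})/A_k$ and $A_k=A_{k-2}+1\ge A$. Smoothness at $\xi_k$, followed by convexity, gives the usual estimate of accelerated methods:
\[
A_kh_i(\zeta_k)\le A_{k-2}h_i(\zeta_{k-2})+h_i(v)+\ip{\nabla h_i(\xi_k)}{u_k-v}+\frac{L_i}{2A}\|u_k-u_{k-2}\|^2.
\]
During slot $k$, the map $x\mapsto\ip{\nabla q_{i,t}(x)}{x-v}$ is convex, and $g_k+s_i=\nabla h_i(\xi_k)+r_i$. By Jensen's inequality, the mean of $\ip{\nabla q_{i,t}(x_i)}{x_i-v}$ over the slot is at least
\[
\ip{\nabla h_i(\xi_k)+r_i}{u_k-v}+\frac{L_i}{2A}\big(\|u_k-v\|^2-\|u_{k-2}-v\|^2+\|u_k-u_{k-2}\|^2\big).
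\]
By the previous estimate, this is in turn at least
\[
\ip{r_i}{u_k-v}+A_kh_i(\zeta_k)-A_{k-2}h_i(\zeta_{k-2})-h_i(v)+\frac{L_i}{2A}\big(\|u_k-v\|^2-\|u_{k-2}-v\|^2\big).
\]
Average over $k=1,\dots,2N$. The odd and the even terms telescope separately. The new center is
\[
z_i'=\frac{\zeta_{2N-1}+\zeta_{2N}}2=\frac{Az_i+N\bar x_i}{A+N}.
\]
Using the convexity of $h_i$ and $h_i\ge0$, we obtain
\begin{equation}\label{eq:agent}
\frac1T\int_0^T\ip{\nabla q_{i,t}(x_i)}{x_i-v}\dd t\ge\ip{r_i}{\bar x_i-v}+h_i(z_i')-\frac ANh_i(z_i)-h_i(v)-\frac{L_i\|z_i-v\|^2}{2AN}.
\end{equation}

\emph{Step 3: the network.} Let $r_i'=r_i+\Phi_i$, and choose $v_i=x^\star-\frac\nu2r_i'/\|r_i'\|\in X_i$. Average \eqref{eq:agent} over $i$, with $v=v_i$, and add \eqref{eq:main}. By \eqref{eq:opt}, the integrals have a nonpositive sum. Since $\sum_ir_i=\sum_ir_i'=0$,
\[
\frac1n\sum_i\ip{r_i}{\bar x_i}\ge-L\nu\osc(\bar x),\qquad-\frac1n\sum_i\ip{r_i'}{v_i}=\frac\nu{2n}\sum_i\|r_i'\|.
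\]
We also have $\frac1n\sum_ih_i(v_i)\le L\nu^2/8$ and $\|z_i-v_i\|^2\le9\kappa\nu^2$. Altogether,
\[
\frac1n\sum_ih_i(z_i')+L\nu\osc(\bar x)+\frac\nu{2n}\sum_i\|r_i'\|
\le L\nu^2\Big(\frac18+\frac AN+\frac{9\kappa}{2AN}+\frac{2200\sqrt\kappa}N\Big)\le\frac{L\nu^2}4.
\]
The three terms on the left are nonnegative. This gives the first and third parts of \eqref{eq:inv} for $\nu/2$. For the second part, $\osc(z')\le\frac AN\osc(z)+\osc(\bar x)\le\nu/2$.

At the end of the run, $3\nu^2\le\eps\nu_0^2$, and \eqref{eq:cons} gives \eqref{eq:goal}. A run lasts $(2N+1)P\lceil\log_4(3/\eps)\rceil$, and the doubling argument of Theorem~\ref{thm:avg} gives the total time.\qed

\section{Handling moving stragglers and one-way messages}\label{sec:ext}

\subsection{Moving stragglers}

The edge protocol restarts in every epoch, and Theorem~\ref{thm:main} only involves the delays within one epoch. The guarantees for a run therefore still hold if the bounds $\tau_{ij}$ change from one epoch to the next, provided that $D(\tau)\ln(6n)\le P$ in each. In particular, the fast links may be completely different in successive epochs.

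This covers time-varying graphs. Suppose that communication proceeds in rounds, on graphs $G_1,G_2,\dots$ chosen by an adversary, and that agents can recognize their neighbors. In each round, each present edge carries one vector in each direction.

\begin{cor}[\textbf{Time-varying graphs}]\label{cor:dyn}
Suppose that any $H$ consecutive graphs share a spanning subgraph of diameter at most $D$, where $H=80000\lceil D\ln(6n)\rceil$, and that $n$ and $D$ are known. Then averaging to precision $\eps\nu_0$ takes $O(D\ln(n)\ln(1/\eps))$ rounds. If the $c_i$ are integer vectors of norm at most a known $M\ge1$, all agents obtain $\sum_ic_i$ exactly in $O(D\ln(n)\ln(nM))$ rounds.
\end{cor}

\begin{proof}
Take $G$ to be the complete graph, and let an exchange complete at the end of the first round in which its edge is present. Run Algorithm~\ref{alg:avg} with $P=\lceil D\ln(6n)\rceil$. All events occur at integer times. In each epoch, the hypothesis of Theorem~\ref{thm:main} holds with $\tau_{ij}=1$ on the shared subgraph and $\tau_{ij}=\infty$ elsewhere. For the exact sum, take $\nu_0=2M$ and $\eps=1/(8nM)$, and round $nz_i$ to the nearest integer vector.
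\end{proof}

Any method that only needs sums of fixed-precision vectors, such as minibatch SGD, can therefore be run on these networks at this cost per sum.

The persistence time $H$ cannot be reduced by more than a factor $O(\ln n)$. Let $G_t$ consist of the path $1,2,\dots,n$, a clique on $\{1,\dots,t\}$ and a clique on $\{t+1,\dots,n\}$. Any $H$ consecutive graphs share a subgraph of diameter at most $H+2$. Yet after round $t$, the input of agent $1$ has influenced only agents $1,\dots,t+1$. Persistence for $D-2$ rounds is thus compatible with an averaging time of $n-1$ rounds.

\subsection{One-way messages}\label{sec:oneway}

So far, both ends of an edge learn together whether an exchange was late. Suppose instead that agents send unacknowledged messages. A message on $(ij)$ arrives within time $\tau_{ij}\ge1$, unless a deadline set by its sender expires first, in which case it is discarded. Agents have distinct identifiers and know the identifiers and degrees of their neighbors.

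\begin{thm}[\textbf{One-way messages}]\label{thm:oneway}
In this model, Theorems~\ref{thm:avg} and~\ref{thm:opt} hold for a variant of the algorithms. In the run with parameter $P$, at most $1+\log_2P$ messages are in transit in each direction of an edge. During epochs each message carries one vector and its period. Between epochs it carries a table of $O(|E|\log(2P))$ integers, independently of $d$.
\end{thm}

\begin{proof}
On each edge, open at time $0$ one session for each period $p\in\{1,2,4,\dots,P\}$. The terms of all these sessions are added in \eqref{eq:node}, and no session is reopened. An endpoint sends its average over block $k$ at the end of that block, with a deadline at the end of block $k+1$. If the other endpoint's message arrives in time, it applies \eqref{eq:update}. Otherwise it leaves the session and sends nothing more in it.

Fix a session, and let $k_i$ be the number of updates \eqref{eq:update} that $i$ makes before time $T$. Agent $i$ takes part in blocks $1,\dots,k_i+2$ and sends averages only for blocks up to $k_i+1$. Hence $|k_i-k_j|\le1$.

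After the epoch, the agents flood all these counts for a time $2P$. For each period $p$, they send their current tables every $p$ units of time, with deadline $p$. On an edge with $\tau_{ij}\le D$, the period $p\in[\tau_{ij},2\tau_{ij})$ passes information in time at most $4\tau_{ij}$. If $P\ge D\ln(6n)$, flooding therefore ends within time $4D\le2P$. Both endpoints of each session then include in $S_{ij}$ exactly the blocks up to $\min(k_i,k_j)$. So $\sum_i\Phi_i=0$ still holds.

It remains to check Theorem~\ref{thm:main}. In the analysis, call the blocks up to $\max(k_i,k_j)$ committed. Both endpoints took part in them, with the same registers. Each channel has at most one further block, and its contribution was bounded separately for each endpoint. Lemma~\ref{lem:channel} therefore applies.

At most one committed block per session is missing from $S_{ij}$. This changes the contribution of its channel by at most $p\cdot8RW\cdot R$, which turns $10W$ into $2W$ in \eqref{eq:energy}. The periods on an edge still add up to at most $2P$, so \eqref{eq:step1} holds.

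On an edge with $\tau_{ij}\le D$, the session with $p\in[\tau_{ij},2\tau_{ij})$ misses no deadline. Its committed active blocks leave at most $4p\le8\tau_{ij}$ of the epoch uncovered, so its two channels alone give \eqref{eq:edge}. Step 3 is unchanged. The flooding phases increase the running time by a constant factor.
\end{proof}

\section{Braess's paradox and discussion of the assumptions}

\subsection*{Adding edges}
In \cite{EHM}, adding a slow edge lowers the admissible step sizes of its neighbors and can slow down convergence, an effect akin to Braess's paradox. Our guarantees have no such effect. They depend on the network only through $n$ and $D(\tau)$, and adding an edge cannot increase $D(\tau)$. The graph therefore need not be sparsified beforehand.

\subsection*{Limitations}
As in \cite{EHM}, the agents share a clock and messages carry real vectors. Capacities are imposed on edges and on computations. If an agent must also serve its links one at a time, the waiting time has to be counted in $\tau_{ij}$. When $D$ and $n$ are unknown, the outputs become and remain accurate, but the agents do not detect when this happens. The numerical constants are large, and we have not tried to optimize them.

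\section*{Conclusion}

A gossip algorithm with unit capacities, no leader and no knowledge of the delays comes within a factor $O(\ln n)$ of the best time achievable with known delays and unlimited capacities. The edge weights, which earlier methods compute from the delays or the spectrum, are learned during the run from the flows themselves. Two questions remain open: whether the factor $\ln n$ is necessary, and whether one-way messages can be handled without the tables of Theorem~\ref{thm:oneway}.

\appendix
\section{Proof of Proposition~\ref{prop:lb}}

Let $a\ne b$ attain the maximum in the definition of $D$. For $x\in\ell_2$, set $x_0=1$. Give every agent the function $\frac\sigma2\|x\|^2$, and add
\[
\frac{n(L-\sigma)}8\sum_{k\text{ even}}(x_k-x_{k+1})^2\ \text{ at }a,\qquad
\frac{n(L-\sigma)}8\sum_{k\text{ odd}}(x_k-x_{k+1})^2\ \text{ at }b,
\]
where $k\ge0$. Each added term is $n(L-\sigma)/2$-smooth, so Assumption~\ref{hyp:reg} holds.

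The function $f/n$ is Nesterov's quadratic \cite{Nesterov}. Its minimizer is $x_k^\star=\varrho^k$, where $\varrho=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\ge\frac13$. We have
\[
\frac1{nL}\sum_i\|\nabla f_i(x^\star)\|\le\|x^\star\|+\frac1{nL}\|\nabla f_a(0)\|\le\|x^\star\|+\frac14,
\]
so $\nu_0=2\|x^\star\|$ satisfies \eqref{eq:nu0}.

At a point supported on the first $k$ coordinates, a gradient can have only one new nonzero coordinate, namely $k+1$. It can appear only at $a$ if $k$ is even, and only at $b$ if $k$ is odd. Gaining two coordinates thus requires a round trip between $a$ and $b$ and a computation at each, which takes time at least $D$. At time $t$, every output $z$ is therefore supported on the first $2+2t/D$ coordinates. Hence
\[
\frac1n\big(f(z)-f(x^\star)\big)\ge\frac\sigma2\,\varrho^{4+4t/D}\,\|x^\star\|^2\ge\frac{L\nu_0^2}{648\kappa}\exp\Big(-\frac{16t}{D\sqrt\kappa}\Big),
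\]
where we used $\varrho^4\ge1/81$ and $\ln(1/\varrho)\le4/\sqrt\kappa$. Comparing with \eqref{eq:goal} gives the result.\qed

\begin{thebibliography}{99}

\bibitem{AS} R. Anderson and M. Spong. Bilateral control of teleoperators with time delay. \emph{IEEE Trans. Automatic Control}, 1989.

\bibitem{BPS} A. Bernstein, M. Probst Gutenberg and T. Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. \emph{FOCS}, 2020.

\bibitem{BMV} V. Bonifaci, K. Mehlhorn and G. Varma. Physarum can compute shortest paths. \emph{J. Theoretical Biology}, 2012.

\bibitem{Boyd} S. Boyd, A. Ghosh, B. Prabhakar and D. Shah. Randomized gossip algorithms. \emph{IEEE Trans. Information Theory}, 2006.

\bibitem{Dvinskikh} D. Dvinskikh, A. Novitskii, D. Yarmoshik, A. Rogozin, V. Matyukhin and A. Gasnikov. Accelerated consensus and decentralized optimization over slowly varying networks. arXiv:2609.33824, 2026.

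\bibitem{Cont} M. Even, R. Berthier, F. Bach, N. Flammarion, P. Gaillard, H. Hendrikx, L. Massouli\'e and A. Taylor. Continuized accelerations of deterministic and stochastic gradient descents, and of gossip algorithms. \emph{NeurIPS}, 2021.

\bibitem{EHM} M. Even, H. Hendrikx and L. Massouli\'e. Asynchronous speedup in decentralized optimization. arXiv:2106.03585, 2021.

\bibitem{EKM} M. Even, A. Koloskova and L. Massouli\'e. Asynchronous SGD on graphs: a unified framework for asynchronous decentralized and federated optimization. \emph{AISTATS}, 2024.

\bibitem{Hatanaka} T. Hatanaka, N. Chopra, T. Ishizaki and N. Li. Passivity-based distributed optimization with communication delays using PI consensus algorithm. \emph{IEEE Trans. Automatic Control}, 2018.

\bibitem{DoG} M. Ivgi, O. Hinder and Y. Carmon. DoG is SGD's best friend: a parameter-free dynamic step size schedule. \emph{ICML}, 2023.

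\bibitem{JY} I. Jahja and H. Yu. Sublinear algorithms in $T$-interval dynamic networks. \emph{SPAA}, 2020.

\bibitem{KGGR} D. Kovalev, E. Gasanov, A. Gasnikov and P. Richt\'arik. Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. \emph{NeurIPS}, 2021.

\bibitem{KSR} D. Kovalev, A. Salim and P. Richt\'arik. Optimal and practical algorithms for smooth and strongly convex decentralized optimization. \emph{NeurIPS}, 2020.

\bibitem{KLO} F. Kuhn, N. Lynch and R. Oshman. Distributed computation in dynamic networks. \emph{STOC}, 2010.

\bibitem{LOZ} G. Lan, Y. Ouyang and Y. Zhou. Graph topology invariant gradient and sampling complexity for decentralized and stochastic optimization. \emph{SIAM J. Optimization}, 2023.

\bibitem{Metelev} D. Metelev, A. Rogozin, D. Kovalev and A. Gasnikov. Is consensus acceleration possible in decentralized optimization over slowly time-varying networks? \emph{ICML}, 2023.

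\bibitem{Mishchenko} K. Mishchenko, F. Bach, M. Even and B. Woodworth. Asynchronous SGD beats minibatch SGD under arbitrary delays. \emph{NeurIPS}, 2022.

\bibitem{Nabli} A. Nabli and E. Oyallon. DADAO: decoupled accelerated decentralized asynchronous optimization. \emph{ICML}, 2023.

\bibitem{Nesterov} Y. Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{Scaman} K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massouli\'e. Optimal algorithms for smooth and strongly convex distributed optimization in networks. \emph{ICML}, 2017.

\bibitem{Shi} W. Shi, Q. Ling, K. Yuan, G. Wu and W. Yin. On the linear convergence of the ADMM in decentralized consensus optimization. \emph{IEEE Trans. Signal Processing}, 2014.

\bibitem{TR} A. Tyurin and P. Richt\'arik. On the optimal time complexities in decentralized stochastic asynchronous optimization. \emph{NeurIPS}, 2024.

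\bibitem{Wu} X. Wu, C. Liu, S. Magn\'usson and M. Johansson. Asynchronous distributed optimization with delay-free parameters. arXiv:2312.06508, 2023.

\end{thebibliography}

\end{document}
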